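\documentclass{elsarticle}

\usepackage{hyperref}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\mpl}{\mathrm{mpl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}

\title{Indecomposable solutions of the Yang-Baxter equation and
one-generator braces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Smoktunowicz and
Smoktunowicz that the finite indecomposable involutive multipermutation
solutions of the quantum Yang-Baxter equation are exactly the orbits of
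generators of finite right nilpotent one-generator braces. We write the brace
down directly from a family of commuting permutations, and obtain its
nilpotency and its generation by one element in a single induction. The proof
uses no structure group, ideals, socles or factor braces.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Set-theoretic solutions form a combinatorial source of solutions of the
quantum Yang-Baxter equation (QYBE). Recall that these are maps
$r:X\times X\to X\times X$ satisfying
\[(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).\]
In \cite{etingof}, Etingof, Schedler and Soloviev studied the involutive,
non-degenerate ones by means of indecomposability and retraction, and in
\cite{rump} Rump introduced braces to describe them algebraically.

In \cite{ss}, Agata and Alicja Smoktunowicz found a correspondence between
indecomposable solutions and braces with one generator. Their main result on
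it (Theorem 6.5 in \cite{ss}) says that a finite solution is indecomposable
and of finite multipermutation level if and only if it is the orbit
$\{x+a\cdot x:a\in A\}$ of a generator $x$ of a finite right nilpotent brace
$A$. The purpose of this paper is to give a simpler proof of this theorem.

The proof in \cite{ss} draws on a good deal of theory. The brace is a finite
quotient, constructed in \cite{CGIS}, of the brace carried by the structure
group \cite{etingof,rump}. Nilpotency is handled by identifying retraction
with factoring out the socle \cite{rump,CGIS}, and by a criterion of
Gateva-Ivanova for the multipermutation level \cite{tatiana}. Generation by
one element comes from the ideals $A^{(k)}$ and an expansion formula for
$(a+b)\cdot c$.

The subject was taken further by Rump \cite{rumpone}, and the last step is now
better understood. Castelli and Trappeniers showed that an indecomposable
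multipermutation solution has no proper subsolutions (Theorem 5.1 in
\cite{ct}). Castelli \cite{castelli} reproved this for finite solutions by
lifting generators from the retraction, and related generators of solutions to
generators of skew braces. These results give the shortest earlier route to
the theorem that we know. They replace the expansion formula, but the
embedding theorem and the comparison of multipermutation level with right
nilpotency are still required.

Our proof replaces all of these ingredients. The only result it quotes is that
the retraction of a solution is well defined, which is needed to state the
theorem. The main tool is the family of maps
\[T_y(g)=g\,\sigma_{g^{-1}(y)}\qquad (y\in X)\]
on the permutation group of the solution. They are commuting permutations, and
this gives the finite brace in one line. Moreover, $T_y$ depends only on the
image of $y$ in the retraction, and this gives both nilpotency and generation.
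The converse needs only two short computations valid in any brace.

Several of the objects and ideas are known. The brace we construct is, up to
the choice of a modulus, the one in Section 4 of \cite{CGIS}, and groups of
this kind are the Coxeter-like groups of Dehornoy \cite{dehornoy}. The map
$T_y$ is addition of $\sigma_y$ in the permutation brace, and its commutation
rule is Rump's cycle set identity \cite{rump2}. That addition was described
through the Cayley graph of the permutation group by Ballester-Bolinches,
Esteban-Romero, Fuster-Corral and Meng \cite{cayley}. Induction along
retractions is used for nilpotency in \cite{CGIS,ss} and for generation in
\cite{castelli}. Our contribution is to carry out the whole argument with the
maps $T_y$ and Lemma \ref{contraction}, so that the general theory is not
needed.

Section \ref{background} fixes the notation, and Section \ref{construction}
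constructs the brace. Section \ref{indecomposable} treats indecomposability
and recovers Theorems 5.3 and 5.4 of \cite{ss}. The main theorem (Theorem
\ref{main}) is proved in Section \ref{nilpotent}, and Section \ref{example}
illustrates the construction.

\section{Background information}\label{background}

\subsection{Set-theoretic solutions}

By a {\em solution} $(X,r)$ we mean a non-empty set $X$ with a map
$r(y,z)=(\sigma_y(z),\tau_z(y))$ which satisfies the QYBE, such that
$r^2=\id$ and all $\sigma_y$, $\tau_z$ are permutations of $X$. Its {\em
permutation group} $\G$ is generated by the maps $\sigma_y$.

The first coordinate of the equation $r^2=\id$ gives
\begin{equation}\label{tau}
\tau_z(y)=\sigma_{\sigma_y(z)}^{-1}(y).
\end{equation}
The first coordinate of the QYBE gives
$\sigma_y\sigma_z=\sigma_{\sigma_y(z)}\sigma_{\tau_z(y)}$. Putting $u=y$ and
$v=\sigma_y(z)$, we get
\begin{equation}\label{cycle}
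\sigma_u\sigma_{\sigma_u^{-1}(v)}=\sigma_v\sigma_{\sigma_v^{-1}(u)}
\qquad (u,v\in X).
\end{equation}

A solution is {\em decomposable} if $X$ is a disjoint union of non-empty sets
$X_1,X_2$ with $r(X_i\times X_j)=X_j\times X_i$ for all $i,j$. This condition
implies that $X_1$ and $X_2$ are $\G$-invariant. Conversely, it follows from
their invariance by (\ref{tau}) and $r^2=\id$. Hence $(X,r)$ is {\em
indecomposable} exactly when $\G$ is transitive on $X$.

Identify $y$ and $y'$ when $\sigma_y=\sigma_{y'}$, and write $\bar y$ for the
class of $y$. By Section 3.2 of \cite{etingof}, $r$ induces a solution on the
set $\bar X$ of classes, so that
$\sigma_{\bar y}(\bar z)=\overline{\sigma_y(z)}$. This is the {\em retraction}
$\Ret(X,r)$. Thus each $g\in\G$ induces a permutation $\bar g$ of $\bar X$,
and $g\mapsto\bar g$ is a homomorphism onto the permutation group $\bar\G$ of
the retraction. In particular, retraction preserves indecomposability. The
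{\em multipermutation level} $\mpl(X,r)$ is the least $m\geq 0$, if there is
one, such that $\Ret^m(X,r)$ has one element.

\subsection{Braces}

A (left) {\em brace} is an abelian group $(A,+)$ with a product satisfying
$a\cdot(b+c)=a\cdot b+a\cdot c$, such that $a\circ b=a\cdot b+a+b$ is a group
operation. Put $\lambda_a(b)=a\cdot b+b$, so that $a\circ b=a+\lambda_a(b)$.
A brace structure on $(A,+)$ is then the same as a map
$\lambda:A\to\Aut(A,+)$ with
\begin{equation}\label{brace}
\lambda_0=\id,\qquad \lambda_{a+\lambda_a(b)}=\lambda_a\lambda_b .
\end{equation}
Indeed, the first equation says that $0$ is the identity for $\circ$, and the
second that $\circ$ is associative. In a brace they show that $\lambda_a$ is
invertible. Conversely, given such a map, $\lambda_a^{-1}(-a)$ is a right
inverse of $a$.

A {\em subbrace} is a subgroup for both $+$ and $\circ$. An element $x$ {\em
generates} $A$ if no proper subbrace contains it. The {\em orbit} of $x$ is
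\[\{\lambda_a(x):a\in A\}=\{x+a\cdot x:a\in A\}.\]
Let $A^{(1)}=A$, and let $A^{(k+1)}$ consist of the finite sums of products
$c\cdot b$ with $c\in A^{(k)}$ and $b\in A$. These sets are additive
subgroups, because $-(c\cdot b)=c\cdot(-b)$, and
$A^{(k+1)}\subseteq A^{(k)}$ by induction. The brace is {\em right nilpotent}
if $A^{(k)}=0$ for some $k$.

The {\em Yang-Baxter map} of $A$ is
$(a,b)\mapsto(\lambda_a(b),\lambda_{\lambda_a(b)}^{-1}(a))$. If $(X,r)$ is a
solution with $X\subseteq A$, then by (\ref{tau}) the map $r$ is a restriction
of the Yang-Baxter map exactly when $\lambda_y(z)=\sigma_y(z)$ for all
$y,z\in X$.

\section{A finite brace constructed from a solution}\label{construction}

In this section $(X,r)$ is a finite solution. For $y\in X$ define
\[T_y:\G\to\G,\qquad T_y(g)=g\,\sigma_{g^{-1}(y)}.\]
Directly from the definition,
\begin{equation}\label{equivariant}
g\,T_y(h)=T_{g(y)}(gh)\qquad (g,h\in\G).
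\end{equation}

\begin{lemma}\label{commute}
The maps $T_y$ are commuting permutations of $\G$.
\end{lemma}

\begin{proof}
Let $u=g^{-1}(y)$ and $v=g^{-1}(z)$. Then
$T_zT_y(g)=g\,\sigma_u\sigma_{\sigma_u^{-1}(v)}$, which is symmetric in $y$
and $z$ by (\ref{cycle}).

Now let $h=T_y(g)=g\sigma_u$ and $w=h^{-1}(y)=\sigma_u^{-1}(u)$. By
(\ref{tau}), $\tau_w(u)=w$. So $h$ determines $w$, then $u=\tau_w^{-1}(w)$,
and then $g=h\sigma_u^{-1}$. Thus $T_y$ is injective, and hence bijective as
$\G$ is finite.
\end{proof}

Choose $N\geq 2$ such that $T_y^N=\id$ for all $y\in X$. Let $A_N(X)$ be the
free $\Z/N\Z$-module with basis $X$, and regard $\G$ as a group of
automorphisms of $A_N(X)$ permuting this basis. By Lemma \ref{commute}, for
$a=\sum_y a_y y$ we may define
\[T_a=\prod_{y\in X}T_y^{a_y},\qquad \lambda_a=T_a(\id)\in\G,\]
and then $T_{a+b}=T_aT_b$.

\begin{proposition}\label{embedding}
The map $\lambda$ makes $A=A_N(X)$ a finite brace, and $r$ is a restriction of
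its Yang-Baxter map. Every element of $A$ is a sum of elements of $X$. If
$(X,r)$ is indecomposable, then $X$ is the orbit of each of its elements.
\end{proposition}

\begin{proof}
Clearly $\lambda_0=\id$. Repeated use of (\ref{equivariant}) gives
$g\,T_b(h)=T_{g(b)}(gh)$ for $b\in A$. Therefore
\[\lambda_a\lambda_b=\lambda_a\,T_b(\id)=T_{\lambda_a(b)}(\lambda_a)
=T_{\lambda_a(b)}T_a(\id)=\lambda_{a+\lambda_a(b)},\]
which is (\ref{brace}). For $y\in X$ we have $\lambda_y=T_y(\id)=\sigma_y$, so
$r$ is a restriction of the Yang-Baxter map. The statement about sums holds by
construction. Finally, the $\lambda_a$ form a subgroup of $\G$ containing
every $\sigma_y$, so they form all of $\G$. Hence the orbit of $x\in X$ is its
$\G$-orbit.
\end{proof}

\section{Indecomposable solutions}\label{indecomposable}

The next lemma is a short form of arguments in Section 5 of \cite{ss}; see
also Section 3 of \cite{castelli}.

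\begin{lemma}\label{transitive}
Let $X$ be the orbit of an element $x$ in a brace $A$.
\begin{itemize}
\item[1.] If $A$ is finite and generated by $x$, then every element of $A$ is
a sum of elements of $X$.
\item[2.] If every element of $A$ is such a sum, and $(X,r)$ is a solution
obtained by restricting the Yang-Baxter map of $A$, then $(X,r)$ is
indecomposable.
\end{itemize}
\end{lemma}

\begin{proof}
1. The set of sums of elements of $X$ is closed under $+$ and under every
$\lambda_a$, hence under $\circ$. Being finite, it is a subbrace, and it
contains $x$.

2. For $a\in A$ and $y\in X$, (\ref{brace}) gives
$\lambda_{a+y}=\lambda_a\lambda_z$ with $z=\lambda_a^{-1}(y)\in X$. By
induction on the number of summands, the restriction of each $\lambda_a$ to
$X$ lies in $\G$. So $\G$ is transitive.
\end{proof}

As a by-product we obtain Theorems 5.3 and 5.4 of \cite{ss}. They are not used
later.

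\begin{corollary}
\begin{itemize}
\item[1.] A finite solution $(X,r)$ is indecomposable if and only if $X$ is an
orbit in a brace $A$, every element of $A$ is a sum of elements of $X$, and
$r$ is a restriction of the Yang-Baxter map of $A$.
\item[2.] If a finite brace $A$ is generated by $x$, then its Yang-Baxter map
restricts to an indecomposable solution on the orbit of $x$.
\end{itemize}
\end{corollary}

\begin{proof}
Part 1 is Proposition \ref{embedding} together with Lemma \ref{transitive}.
For part 2, recall that the Yang-Baxter map of any brace is a solution
\cite{rump}. If $X$ is the orbit of $x$, this map preserves $X\times X$. Its
restriction is again a solution, since injective self-maps of the finite set
$X$ are bijective. Now apply Lemma \ref{transitive}.
\end{proof}

\section{Right nilpotent braces and multipermutation solutions}\label{nilpotent}

We first pass from solutions to braces.

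\begin{proposition}\label{induction}
Let $(X,r)$ be a finite indecomposable solution with $\mpl(X,r)\leq m$, and
let $A=A_N(X)$ for any $N$ as in Section \ref{construction}. Then
$A^{(m+2)}=0$, and every $x\in X$ generates $A$.
\end{proposition}

\begin{proof}
We use induction on $m$. If $m=0$, then $X=\{x\}$ and $\G$ is trivial, so $A$
consists of the multiples of $x$ and all products vanish.

Let $m\geq 1$. The retraction is indecomposable of level at most $m-1$, and
its maps $T_{\bar y}$ satisfy $T_{\bar y}(\bar g)=\overline{T_y(g)}$. Hence
$T_{\bar y}^N=\id$, and we can form $\bar A=A_N(\bar X)$. Extend
$y\mapsto\bar y$ to an additive surjection $a\mapsto\bar a$ from $A$ to
$\bar A$. The same identity gives $\lambda_{\bar a}=\overline{\lambda_a}$, so
this surjection also preserves $\cdot$ and $\circ$.

Its kernel is spanned by the differences $y-y'$ with $\bar y=\bar y'$. For
such a pair and any $g\in\G$, the points $g^{-1}(y)$ and $g^{-1}(y')$ also
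have the same class, so $T_y=T_{y'}$. Hence $T_c=\id$ for every $c$ in the
kernel, and
\begin{equation}\label{key}
\bar a=\bar b\quad\Longrightarrow\quad\lambda_a=\lambda_b .
\end{equation}
Both assertions follow from (\ref{key}).

By induction $\bar A^{(m+1)}=0$. So if $c\in A^{(m+1)}$, then $\bar c=0$ and
$\lambda_c=\lambda_0=\id$. This means that $c\cdot b=0$ for all $b\in A$, and
so $A^{(m+2)}=0$.

Let $B$ be a subbrace containing $x$. By induction $\bar x$ generates
$\bar A$, so $B$ maps onto $\bar A$. By Proposition \ref{embedding} and
(\ref{key}), every element of $X$ has the form $\lambda_b(x)=b\circ x-b$ with
$b\in B$. Thus $X\subseteq B$, and $B=A$.
\end{proof}

For the opposite direction we use the following computation. It can be deduced
from Rump's theorem that the $A^{(k)}$ are ideals \cite{rump}, but it has a
direct proof.

\begin{lemma}\label{contraction}
Let $A$ be a brace and $a,b,z\in A$. If $a-b\in A^{(k)}$, then
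$\lambda_a(z)-\lambda_b(z)\in A^{(k+1)}$.
\end{lemma}

\begin{proof}
Write $a=c\circ b$, so that $c=(a-b)-c\cdot b$. If $c\in A^{(j)}$ with $j<k$,
this equation shows that $c\in A^{(j+1)}$. Starting from $j=1$, we get
$c\in A^{(k)}$. Since $\lambda_a=\lambda_c\lambda_b$, we conclude that
$\lambda_a(z)-\lambda_b(z)=c\cdot\lambda_b(z)\in A^{(k+1)}$.
\end{proof}

\begin{theorem}\label{main}
For a finite solution $(X,r)$ and an integer $m\geq 0$, the following
conditions are equivalent:
\begin{itemize}
\item[1.] $(X,r)$ is indecomposable and $\mpl(X,r)\leq m$.
\item[2.] There is a finite brace $A$, generated by an element $x$, such that
$X=\{x+a\cdot x:a\in A\}$, the map $r$ is a restriction of the Yang-Baxter map
of $A$, and $A^{(m+2)}=0$.
\end{itemize}
When they hold, $x$ can be taken to be any prescribed element of $X$.
\end{theorem}

\begin{proof}
$1\rightarrow 2$. By Propositions \ref{embedding} and \ref{induction}, we can
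take $A=A_N(X)$ and any $x\in X$.

$2\rightarrow 1$. The solution is indecomposable by Lemma \ref{transitive}. We
claim that for $0\leq j\leq m$, any $y,y'\in X$ with $y-y'\in A^{(m+2-j)}$
have the same image in $\Ret^j(X,r)$.

For $j=0$ this holds because $A^{(m+2)}=0$. Suppose it holds for some $j<m$,
and let $y-y'\in A^{(m+1-j)}$. By Lemma \ref{contraction},
$\sigma_y(z)-\sigma_{y'}(z)\in A^{(m+2-j)}$ for every $z\in X$. So $\sigma_y$
and $\sigma_{y'}$ induce the same permutation of $\Ret^j(X,r)$. This says that
$y$ and $y'$ have the same image in $\Ret^{j+1}(X,r)$, and the claim follows.

Every $y=x+a\cdot x\in X$ satisfies $y-x\in A^{(2)}$. Taking $j=m$, we see
that $\Ret^m(X,r)$ has one element.
\end{proof}

\begin{remark}
Since the chain $A^{(k)}$ decreases, $A$ is right nilpotent exactly when
$A^{(m+2)}=0$ for some $m\geq 0$. Letting $m$ vary in Theorem \ref{main}
therefore gives Theorem 6.5 of \cite{ss} in full. The exponent $m+2$ in the
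direction $1\rightarrow 2$ agrees with Lemma 6.1 of \cite{ss}, and the
direction $2\rightarrow 1$ shows that it cannot be lowered when
$m=\mpl(X,r)\geq 1$.
\end{remark}

\section{A concrete example}\label{example}

\begin{example}
Let $n\geq 2$, let $X=\{x_i:i\in\Z/n\Z\}$, and let
$r(x_i,x_j)=(x_{j+1},x_{i-1})$. Every $\sigma_y$ is the same $n$-cycle $s$, so
the solution is indecomposable of level $1$. Here $T_y(g)=gs$, and we may take
$N=n$. Writing $|a|$ for the sum of the coefficients of $a\in A=A_n(X)$, we
get
\[\lambda_a=s^{|a|},\qquad a\cdot x_j=x_{j+|a|}-x_j .\]
Hence $A^{(2)}=\{a:|a|=0\}\neq 0$ and $A^{(3)}=0$. The element $x_0$ generates
$A$, because $x_{j+1}=x_0\circ x_j-x_0$ for every $j$.
\end{example}

\end{document}
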